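\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Nn}{\mathbb{N}}
\newcommand{\rca}{\mathsf{RCA}_0}
\newcommand{\ind}{\textrm{-}\mathsf{IND}}
\newcommand{\mso}{\mathrm{MSO}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Drop}{\mathrm{Drop}}
\newcommand{\init}{\mathrm{I}}

\title{The logical strength of B\"uchi's theorem via monochromatic triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{B\"uchi automata, determinisation, monadic second-order logic, additive Ramsey's theorem, reverse mathematics}

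\begin{document}

\begin{abstract}
Ko{\l}odziejczyk, Michalewski, Pradic and Skrzypczak showed that over $\rca$ the scheme of $\Sigma^0_2$ induction is equivalent to Additive Ramsey's Theorem, to complementation of B\"uchi automata, and to decidability of each fragment of $\mso(\Nn,{\le})$ of fixed depth at least $5$. They also showed that it implies McNaughton's determinisation theorem. We give a short, self-contained proof of all this. One lemma about monochromatic triangles in additive colourings yields the Ramsey statement, determinisation and complementation together. The proof needs no K\"onig's Lemma, no Green's relations and no trees of runs.
\end{abstract}

\maketitle

\section{Introduction}

The monadic second-order ($\mso$) theory of $(\Nn,{\le})$ was proved decidable by B\"uchi~\cite{buchi}, who translated formulae into automata on infinite words. The hard step of the translation is negation. B\"uchi handled it by complementing nondeterministic automata with the help of Ramsey's Theorem. McNaughton~\cite{mcn} later showed that these automata can even be made deterministic, if the acceptance condition is suitably generalised.

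Which axioms do these results need? Ko{\l}odziejczyk, Michalewski, Pradic and Skrzypczak studied this question over $\rca$, the usual base theory of reverse mathematics, and obtained the following answer.

\begin{theorem}[{\cite[Theorem~1.1]{kmps}}]\label{thm:main}
Fix a standard number $n\ge 5$. The theory $\rca$ proves the equivalence of:
\begin{itemize}
\item[(1)] the induction scheme $\Sigma^0_2\ind$;
\item[(2)] Additive Ramsey's Theorem (Definition~\ref{def:art});
\item[(3)] some algorithm turns each nondeterministic B\"uchi automaton $\Aa$ into a B\"uchi automaton accepting exactly the infinite words that $\Aa$ does not accept;
\item[(3$'$)] for each nondeterministic B\"uchi automaton $\Aa$ there is a B\"uchi automaton accepting exactly the infinite words that $\Aa$ does not accept;
\item[(4)] the depth-$n$ fragment of the $\mso$ theory of $(\Nn,{\le})$ is decidable.
\end{itemize}
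It also proves that each of these statements implies:
\begin{itemize}
\item[(5)] some algorithm turns each nondeterministic B\"uchi automaton into a deterministic Rabin automaton accepting the same infinite words.
\end{itemize}
\end{theorem}

The proof in~\cite{kmps} treats (2), (3) and (5) by three different methods. Item (2) is obtained from an auxiliary Ordered Ramsey's Theorem and Green's relations. Item (3) comes from a verification of B\"uchi's construction. Item (5), by far the longest part, follows Muller and Schupp~\cite{ms}. It requires a bounded-width K\"onig's Lemma, a reduction of graphs of runs to trees of optimal paths, an argument that a certain set of vertices is computable, and an automaton whose states are labelled trees.

In this paper we replace all three arguments by one. Give an element $x$ of a finite monoid $S$ the \emph{rank} $|Sx|$. In an additive colouring, consider the least rank that occurs arbitrarily far to the right. Monochromatic triangles of this rank are plentiful, by the finite Ramsey theorem. The main observation is that their midpoints contain an infinite homogeneous set \emph{of the triangles' own colour}, which takes one pigeonhole argument and one cancellation. This gives (2). It also shows that a B\"uchi automaton accepts a word exactly if, among the triangles of least rank, infinitely many carry a loop on a reachable accepting state. A subset construction detects such triangles, and we obtain (5) and (3) from the same deterministic automaton. In this whole argument, $\Sigma^0_2\ind$ serves only to choose the least rank and to justify the infinite pigeonhole principle.

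The colouring and the automaton both fit an existing tradition. Semigroup proofs of McNaughton's theorem appear in~\cite{thomas,pp,colcombet,boj}. The closest to ours is that of Boja\'nczyk~\cite[Theorem~3.2]{boj}, from which we take the plan of expressing acceptance as a Boolean combination of deterministic B\"uchi conditions about recurring infixes. That proof builds on Ramsey's Theorem and the structure theory of finite semigroups, and is not concerned with weak axioms. Our rank is a numerical substitute for Green's $\mathcal{J}$-order, and property (R2) below is a form of the familiar stability of finite semigroups. The use of triangles removes the need to compare conjugate idempotents or to record visits to accepting states in the monoid, and it makes (2) a by-product rather than a prerequisite.

Item (2) on its own also has a short classical proof by merging positions~\cite{mcn,shelah,thomas}, recently revisited in~\cite{tv}. Das~\cite{das} gave a simple proof of (2) in $\rca$ for each fixed finite semigroup, and its Weihrauch degree is determined in~\cite{pps}. We know of no proof of the whole of Theorem~\ref{thm:main} other than the original one.

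For the remaining implications, the ideas are those of~\cite{kmps}. We translate formulae one quantifier block at a time, as they do, and we route their three reversals through a single restatement of $\Pi^0_2$ induction.

\begin{remark}
Our automata have doubly exponential size, while those of~\cite{kmps} are singly exponential. Theorem~\ref{thm:main} makes no claim about size, so it is proved here in full. We do not recover the additional information in~\cite{kmps} that the textbook algorithms are provably correct.
\end{remark}

Sections~\ref{sec:rm} and~\ref{sec:aut} fix the background. We prove $(1)\to(2)$ in Section~\ref{sec:ramsey}, $(1)\to(5)$ and $(1)\to(3)$ in Section~\ref{sec:det}, and $(1)\to(4)$ in Section~\ref{sec:dec}. Section~\ref{sec:rev} derives (1) from each of (2), (3$'$) and (4). As $(3)\to(3')$ is trivial, this establishes Theorem~\ref{thm:main}. Section~\ref{sec:konig} is a supplement on Bounded-width K\"onig's Lemma, and Section~\ref{sec:concl} concludes.

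\section{Background on reverse mathematics}\label{sec:rm}

The theory $\rca$ consists of the basic axioms of arithmetic, $\Delta^0_1$-comprehension and $\Sigma^0_1\ind$; see~\cite{simpson}. We write $\Nn$ for the numbers of the theory and $\omega$ for the standard numbers. Formulae may contain parameters. A subset of $\Nn$ is \emph{finite} if it is bounded and \emph{infinite} otherwise.

\subsection*{Standard facts}
We use the following from~\cite[Chapter~II.3]{simpson} and~\cite[Chapter~I.2]{hp}. The theory $\rca$ proves $\Pi^0_1\ind$ and $\Sigma^0_1$-collection, and allows definitions by primitive recursion and by terminating search. Whenever we choose finite objects with a decidable property, we take those with least codes, so the resulting sequences exist in $\rca$.

Over $\rca$, the scheme $\Sigma^0_2\ind$ is equivalent to $\Pi^0_2\ind$ and to the least number principle for $\Pi^0_2$ formulae. It implies $\Sigma^0_2$-collection, and hence the \emph{infinite pigeonhole principle}: in a colouring of an infinite set with finitely many colours, some colour class is infinite.

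\subsection*{Ramsey statements}
The \emph{finite Ramsey theorem for triangles} says that if the pairs of an $N_c$-element set get at most $c$ colours, then some three points have all their pairs coloured alike. Here $N_1=3$ and $N_{c+1}=(c+1)N_c+1$. It is provable in $\rca$ by $\Pi^0_1$ induction on $c$. Indeed, among $N_{c+1}$ points, the first is joined to $N_c$ others in a single colour, and either that colour occurs between two of them or they use at most $c$ colours.

\begin{definition}\label{def:art}
Let $S$ be a finite semigroup. A colouring $C$ of the pairs $i<j$ in $\Nn$ by elements of $S$ is \emph{additive} if $C(i,j)\,C(j,k)=C(i,k)$ whenever $i<j<k$. A set $H$ is \emph{homogeneous with colour $e$} if $C(i,j)=e$ for all $i<j$ in $H$. \emph{Additive Ramsey's Theorem} asserts that every additive colouring has an infinite homogeneous set.
\end{definition}

\section{Background on $\mso$ and B\"uchi automata}\label{sec:aut}

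\subsection*{Automata}
An infinite word over a finite alphabet $\Sigma$ is a function $\alpha\colon\Nn\to\Sigma$. A \emph{B\"uchi automaton} $\Aa=\langle Q,\Sigma,q_\init,\delta,F\rangle$ has a finite set of states $Q$, an initial state $q_\init$, transitions $\delta\subseteq Q\times\Sigma\times Q$, and accepting states $F\subseteq Q$. A \emph{run} over $\alpha$ is a function $\rho\colon\Nn\to Q$ with $\rho(0)=q_\init$ and $(\rho(i),\alpha(i),\rho(i+1))\in\delta$ for all $i$. The automaton \emph{accepts} $\alpha$ if some run over $\alpha$ is in $F$ infinitely often.

Our \emph{deterministic} automata have exactly one transition for each state and letter. A \emph{Rabin automaton} has, in place of $F$, a finite list of pairs $(E_i,F_i)$ of sets of states. Its run is accepting if, for some $i$, each state of $E_i$ occurs finitely often and some state of $F_i$ occurs infinitely often.

We say that a run \emph{satisfies} a pair $(E,F)$ if it is in $E$ at finitely many times and in $F$ at infinitely many times. Given the infinite pigeonhole principle, a run of a Rabin automaton is accepting exactly if it satisfies one of the pairs.

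The next two lemmas are folklore.

\begin{lemma}\label{lem:pairs}
Provably in $\rca$, from a deterministic automaton $\Dd$ and pairs $(E_1,F_1),\dots,(E_m,F_m)$ one can compute a B\"uchi automaton that accepts $\alpha$ exactly if the run of $\Dd$ over $\alpha$ satisfies one of the pairs.
\end{lemma}

\begin{proof}
Take the states $(d,0)$ for all states $d$ of $\Dd$, and $(d,i)$ for $1\le i\le m$ and $d\notin E_i$. The first coordinate follows $\Dd$. The second starts at $0$ and may change only while it is $0$. A state $(d,i)$ is accepting if $i\ge1$ and $d\in F_i$. An accepting run then amounts to a choice of $i$ and of a time after which the run of $\Dd$ avoids $E_i$ and visits $F_i$ infinitely often.
\end{proof}

\begin{lemma}\label{lem:lasso}
Provably in $\rca$, a B\"uchi automaton that accepts some word accepts a word of the form $uvvv\cdots$, and it is decidable whether a given B\"uchi automaton accepts some word.
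\end{lemma}

\begin{proof}
Two of the first $|Q|+1$ visits of an accepting run to $F$ are to the same state. So some accepting state is reachable from $q_\init$ and lies on a nonempty cycle. Conversely, such a path and cycle give an accepted word $uvvv\cdots$. Their existence is a decidable property of a finite graph.
\end{proof}

\subsection*{$\mso$ and its truth definition}
We follow the conventions of~\cite{kmps}. Formulae are built from the atoms $x\le y$, $x=y$, $x\in X$ and their negations, using $\lor$, $\land$ and quantifiers over numbers and sets. The \emph{depth} of a formula is the largest number of alternating $\exists/\lor$-blocks and $\forall/\land$-blocks on a branch of its syntax tree. After renaming bound variables and moving quantifiers to the front of the outermost block, a formula of depth $d>0$ reads
\[
\exists\bar v\,\bigvee_l\psi_l\qquad\text{or}\qquad\forall\bar v\,\bigwedge_l\psi_l ,
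\]
where $\bar v$ lists variables of either sort and each $\psi_l$ has depth less than $d$.

For $n\in\omega$, truth in $(\Nn,{\le})$ of formulae of depth at most $n$ is defined by recursion on $n$ outside the theory. A formula of the first form is true if some $\psi_l$ is true under some assignment to $\bar v$, the assignment being coded by one set. The second form is dual. Item (4) of Theorem~\ref{thm:main} says that some algorithm halts on each sentence of depth at most $n$ and returns its truth value.

\section{$\Sigma^0_2\ind$ implies Additive Ramsey}\label{sec:ramsey}

This section proves implication $(1)\to(2)$, by way of the lemma on which the rest of the paper depends.

\begin{proposition}\label{prop:ramsey}
The theory $\rca+\Sigma^0_2\ind$ proves Additive Ramsey's Theorem.
\end{proposition}

Let $C$ be an additive colouring with values in $S$. Adjoining an identity if necessary, we assume that $S$ is a monoid, and we put $C(i,i)=1$. Additivity then holds for all $i\le j\le k$.

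The \emph{rank} of $x\in S$ is $\rk(x)=|Sx|$, where $Sx=\{zx\mid z\in S\}$. It has two properties.
\begin{itemize}
\item[(R1)] $\rk(xyz)\le\rk(y)$. This is because $Sxyz\subseteq(Sy)z$.
\item[(R2)] If $\rk(xy)\ge\rk(y)$, then $y=zxy$ for some $z$. This is because the inclusion $Sxy\subseteq Sy$ must then be an equality, and $y\in Sy$.
\end{itemize}

\begin{definition}
A \emph{triangle} is a triple $j\le m\le k$ with $C(j,m)=C(m,k)=C(j,k)$. This common value $e$ is its \emph{colour}; note that $ee=e$. Its \emph{midpoint} is $m$ and its \emph{rank} is $\rk(e)$. The rank of a pair $i\le j$ is $\rk(C(i,j))$. A family of pairs or of triangles \emph{recurs} if for every $n$ it has a member all of whose points are at least $n$.
\end{definition}

\begin{lemma}[Triangle Lemma]\label{lem:triangle}
Provably in $\rca+\Sigma^0_2\ind$, there is a number $r$, with $1\le r\le|S|$, such that:
\begin{itemize}
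\item[(a)] the triangles of rank less than $r$ do not recur;
\item[(b)] for every infinite set $X$, the triangles of rank $r$ with all points in $X$ recur;
\item[(c)] for every recurring set $\Tt$ of triangles of rank $r$, there is an infinite homogeneous set, with some colour $e$, consisting of midpoints of triangles in $\Tt$ of colour $e$.
\end{itemize}
\end{lemma}

\begin{proof}
The statement ``the pairs of rank at most $r$ recur'' is $\Pi^0_2$. It holds for $r=|S|$ and fails for $r=0$. Let $r$ be the least number for which it holds. Then there is $n_0$ such that
\begin{equation}\label{eq:floor}
\rk(C(i,j))\ge r\qquad\text{whenever } n_0\le i\le j .
\end{equation}
This gives (a).

For (b), let $n\ge n_0$. To the right of any point $x$ there is a pair of rank at most $r$, so by (R1) we have $\rk(C(x,x'))\le r$ for all large enough $x'$. Hence we can choose $n\le x_0<x_1<\cdots$ in $X$ so that consecutive points form pairs of rank at most $r$. By (R1) and~\eqref{eq:floor}, any two points of this sequence form a pair of rank exactly $r$. By the finite Ramsey theorem, three of them form a triangle.

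For (c), choose triangles $(j_l,m_l,k_l)\in\Tt$, for $l\in\Nn$, with $n_0\le j_0$ and $k_l<j_{l+1}$. By the infinite pigeonhole principle, there are $e,a\in S$ and an infinite set $L$ such that for each $l\in L$ the $l$-th triangle has colour $e$ and $C(j_0,m_l)=a$.

Take $l<l'$ in $L$ and put $x=C(m_l,m_{l'})$. By additivity,
\[
a=C(j_0,j_l)\,e,\qquad ax=a,\qquad x=e\,C(k_l,m_{l'}).
\]
Since $\rk(a)\ge r=\rk(e)$ by~\eqref{eq:floor}, the first equation and (R2) give $z$ with $e=za$. The second equation now yields $ex=zax=za=e$. The third, together with $ee=e$, yields $ex=x$. Therefore $x=e$, and $\{m_l\mid l\in L\}$ is the required set.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ramsey}]
By (b) with $X=\Nn$, the set of all triangles of rank $r$ recurs. Apply (c) to it.
\end{proof}

\section{$\Sigma^0_2\ind$ implies determinisation and complementation}\label{sec:det}

We now prove implications $(1)\to(5)$ and $(1)\to(3)$ by a single construction.

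\begin{proposition}\label{prop:det}
There are primitive recursive algorithms which, provably in $\rca+\Sigma^0_2\ind$, turn a B\"uchi automaton $\Aa$ into a deterministic Rabin automaton accepting the same words as $\Aa$, and into a B\"uchi automaton accepting exactly the other words.
\end{proposition}

Fix $\Aa=\langle Q,\Sigma,q_\init,\delta,F\rangle$. Let $S$ be the monoid of binary relations on $Q$, composed from left to right. For $a\in\Sigma$ put $M_a=\{(q,q')\mid(q,a,q')\in\delta\}$. A word $\alpha$ determines the additive colouring
\[
C(i,j)=M_{\alpha(i)}\cdots M_{\alpha(j-1)} .
\]
Thus $(q,q')\in C(i,j)$ exactly if $\Aa$ has a path from $q$ to $q'$ reading $\alpha(i)\cdots\alpha(j-1)$.

\subsection{Acceptance in terms of triangles}
For $s,e\in S$ define
\[
\pr(s,e)=
\begin{cases}
2\rk(e) & \text{if $(q_\init,q)\in s$ and $(q,q)\in e$ for some $q\in F$,}\\
2\rk(e)+1 & \text{otherwise.}
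\end{cases}
\]
The \emph{priority} of a triangle $(j,m,k)$ of colour $e$ is $\pr(C(0,j),e)$. Write $R_\alpha(p)$ for the statement that the triangles of priority at most $p$ recur.

\begin{lemma}\label{lem:parity}
Provably in $\rca+\Sigma^0_2\ind$, for every word $\alpha$ there is exactly one $p\in\{2,\dots,2|S|+1\}$ such that $R_\alpha(p)$ holds and $R_\alpha(p-1)$ fails. This $p$ is even if and only if $\Aa$ accepts $\alpha$.
\end{lemma}

\begin{proof}
Let $r$ be given by Lemma~\ref{lem:triangle}. Then $R_\alpha(2r-1)$ fails by (a), and $R_\alpha(2r+1)$ holds by (b). As $R_\alpha(p)$ is monotone in $p$, it suffices to show that $\Aa$ accepts $\alpha$ if and only if $R_\alpha(2r)$ holds.

Suppose $\rho$ is an accepting run. By the infinite pigeonhole principle, there is $q\in F$ for which $X=\{i\mid\rho(i)=q\}$ is infinite. For every triangle $(j,m,k)$ with points in $X$, the run shows that $(q_\init,q)\in C(0,j)$ and $(q,q)\in C(j,m)$. So those of rank $r$ have priority $2r$, and they recur by (b).

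Suppose conversely that $R_\alpha(2r)$ holds. Since $R_\alpha(2r-1)$ fails, the triangles of priority exactly $2r$ recur. Applying (c) to them gives a homogeneous set $\{h_0<h_1<\cdots\}$ with some colour $e$, where $h_0$ is the midpoint of a triangle $(j,h_0,k)$ of colour $e$ and priority $2r$. Take $q\in F$ with $(q_\init,q)\in C(0,j)$ and $(q,q)\in e$. Then
\[
(q_\init,q)\in C(0,j)\,e=C(0,h_0),\qquad (q,q)\in e=C(h_l,h_{l+1})\quad\text{for all } l .
\]
Choose a witnessing finite path for each of these segments. Their concatenation is a run that is in $q$ at every time $h_l$, so $\Aa$ accepts $\alpha$.
\end{proof}

\subsection{Detecting triangles}
To test $R_\alpha(p)$, an automaton only has to wait for a suitable triangle, signal it, and start again.

\begin{lemma}\label{lem:detect}
Provably in $\rca$, from $\Aa$ and $p$ one can compute a deterministic automaton $\Dd_p$ with a set of \emph{marked} states, whose run over any word $\alpha$ is in a marked state infinitely often exactly if $R_\alpha(p)$ holds.
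\end{lemma}

\begin{proof}
The states are the subsets of $S^3$, and the initial state is $\{(1,1,1)\}$. A state is marked if it contains a triple $(s,e,e)$ with $ee=e$ and $\pr(s,e)\le p$. On a letter $a$, writing $x=M_a$, the automaton moves from $T$ to
\[
\begin{array}{ll}
\{(s,t,ux),\ (s,tux,1),\ (stux,1,1)\mid (s,t,u)\in T\} & \text{if $T$ is not marked,}\\[3pt]
\{(stux,1,1)\mid (s,t,u)\in T\} & \text{if $T$ is marked.}
\end{array}
\]

Consider the run over $\alpha$. Put $c_0=0$, and let $c_{k+1}$ be $k+1$ if the state at time $k$ is marked and $c_k$ otherwise. By induction on $k$, the state at time $k$ is
\[
\bigl\{\bigl(C(0,j),\,C(j,m),\,C(m,k)\bigr)\bigm| c_k\le j\le m\le k\bigr\}.
\]
In the step from $k$ to $k+1$, the three kinds of triples in the first rule account for the cases $m\le k$, $\ j<m=k+1$ and $j=m=k+1$. The second rule keeps only the last case. Consequently, the state at time $k$ is marked exactly if there is a triangle $(j,m,k)$ of priority at most $p$ with $j\ge c_k$.

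If marked states occur infinitely often, then $c_k$ tends to infinity, so these triangles recur. If no marked state occurs from time $n$ on, then $c_k\le n$ for all $k$, so no triangle of priority at most $p$ has $j\ge n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:det}]
Let $\Dd$ be the product of $\Dd_1,\dots,\Dd_{2|S|+1}$, and let $U_p$ be the set of its states whose $p$-th component is marked. By Lemma~\ref{lem:detect}, the run of $\Dd$ over $\alpha$ satisfies the pair $(U_{p-1},U_p)$ exactly if $R_\alpha(p)$ holds and $R_\alpha(p-1)$ fails.

By Lemma~\ref{lem:parity}, the pairs with even $p$ make $\Dd$ a Rabin automaton equivalent to $\Aa$. By the same lemma, the run satisfies a pair with odd $p\ge3$ exactly if $\Aa$ does not accept $\alpha$. Lemma~\ref{lem:pairs}, applied to these pairs, gives the complement. All the constructions are primitive recursive.
\end{proof}

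\section{$\Sigma^0_2\ind$ implies decidability}\label{sec:dec}

Implication $(1)\to(4)$ is the usual translation of formulae into automata. As in~\cite{kmps}, a whole block is handled at once, so that the induction takes place outside the theory.

\begin{proposition}\label{prop:dec}
For each $n\in\omega$, the theory $\rca+\Sigma^0_2\ind$ proves that the depth-$n$ fragment of $\mso(\Nn,{\le})$ is decidable.
\end{proposition}

\begin{proof}
Let $V$ be a finite set of variables. The \emph{code} of an assignment to $V$ is the word whose $i$-th letter is the set of those number variables with value $i$ and those set variables whose value contains $i$. By induction on $n\in\omega$, we give a primitive recursive construction with the following provable property. From a formula $\varphi$ of depth at most $n$ and a set $V$ containing its free variables, it produces a B\"uchi automaton that accepts the code of an assignment exactly if the assignment makes $\varphi$ true. Nothing is required on words that are not codes. By Proposition~\ref{prop:det}, an automaton for a formula yields one for its negation.

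\emph{Atoms.} Use a non-accepting initial state and an accepting sink. For $x\in X$ and $x=y$, the initial state loops on every letter, and may move to the sink on a letter containing both variables. For $x\le y$, it loops on letters not containing $y$, and may move to the sink on a letter containing $x$. For negated atoms, complement.

\emph{Existential blocks.} Let $\varphi$ be $\exists\bar v\,\bigvee_l\psi_l$, with $\bar v$ disjoint from $V$. Let $\Aa_l$ be the automaton for $\psi_l$ and $V\cup\bar v$, and let $Y$ be the set of number variables in $\bar v$. The new automaton has states $(l,q,Z)$, with $q$ a state of $\Aa_l$ and $Z\subseteq Y$. On a letter $a\subseteq V$, it may move from $(l,q,Z)$ to $(l,q',Z\cup(b\cap Y))$ whenever $b\subseteq\bar v$ is disjoint from $Z$ and $\Aa_l$ can move from $q$ to $q'$ on $a\cup b$. A fresh initial state has the outgoing transitions of all the states $(l,q,\emptyset)$ with $q$ initial in $\Aa_l$. A state $(l,q,Z)$ is accepting if $q$ is accepting and $Z=Y$.

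An assignment to $\bar v$ and an accepting run of some $\Aa_l$ on the extended code give an accepting run of the new automaton. Conversely, given an accepting run, choose a witness $b$ for each transition. Every variable of $Y$ lies in exactly one of the chosen sets. So these sets code an assignment to $\bar v$, and the run projects to an accepting run of some $\Aa_l$ on the extended code.

\emph{Universal blocks.} Treat $\forall\bar v\,\bigwedge_l\psi_l$ as $\neg\exists\bar v\,\bigvee_l\neg\psi_l$.

For a sentence, take $V=\emptyset$. There is then only one infinite word, and Lemma~\ref{lem:lasso} decides whether it is accepted.
\end{proof}

\section{Additive Ramsey, complementation and decidability imply $\Sigma^0_2\ind$}\label{sec:rev}

It remains to prove the reversals. We reason in $\rca$ throughout this section.

\begin{proposition}\label{prop:rev}
Over $\rca$, each of the items \textup{(2)}, \textup{(3$'$)} and \textup{(4)} of Theorem~\ref{thm:main} implies $\Sigma^0_2\ind$.
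\end{proposition}

A \emph{$k$-family} is a sequence of sets $X_0,\dots,X_{k+1}$ with $X_0=\Nn$ and $X_{k+1}=\emptyset$. A \emph{drop} in it is an index $i\le k$ such that $X_i$ is infinite and $X_{i+1}$ is finite. Let $\Drop(k)$ say that every $k$-family has a drop.

\begin{lemma}\label{lem:drop}
If $\Drop(k)$ holds for all $k$, then $\Sigma^0_2\ind$ holds.
\end{lemma}

\begin{proof}
We prove $\Pi^0_2\ind$. Let $\pi(i)$ be $\forall x\,\exists y\,\theta(i,x,y)$ with $\theta$ bounded. Assume $\pi(0)$, assume that $\pi(i)$ implies $\pi(i+1)$ for all $i$, and fix $k$. Define a $k$-family by putting, for $1\le i\le k$,
\[
X_i=\{\langle v,w\rangle\mid w\text{ is least such that }\forall x{<}v\;\exists y{<}w\;\theta(i,x,y)\}.
\]
If $\pi(i)$ holds, then every $v$ has such a $w$ by $\Sigma^0_1$-collection, so $X_i$ is infinite. If $\pi(i)$ fails at $x$, then $X_i$ has at most one element for each $v\le x$ and no others. It is then finite, because an infinite set has arbitrarily many elements.

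Let $i$ be a drop. Then $\pi(i)$ holds. If $i<k$, then $\pi(i+1)$ holds too, contradicting the finiteness of $X_{i+1}$. Hence $i=k$, and $\pi(k)$ holds.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rev}]
In each case we prove $\Drop(k)$ for all $k$. Identify a $k$-family with the word $\alpha(t)=\{i\mid t\in X_i\}$. The $k$-families are then exactly the infinite words over the alphabet of those subsets of $\{0,\dots,k+1\}$ that contain $0$ and omit $k+1$.

\emph{From} (2). The colouring $C(j,l)=\alpha(j)\cup\dots\cup\alpha(l-1)$ is additive with respect to union. Let $T$ be the colour of an infinite homogeneous set. Then $X_i$ is infinite exactly if $i\in T$, so $\max T$ is a drop.

\emph{From} (3$'$). Take the deterministic automaton whose state is the last letter read, with the pairs $(\{a\mid i+1\in a\},\{a\mid i\in a\})$ for $i\le k$. Lemma~\ref{lem:pairs} gives a B\"uchi automaton $\Aa$ accepting exactly the $k$-families that have a drop. It accepts every word $uvvv\cdots$, because the largest index occurring in a letter of $v$ is a drop. So a complement $\Bb$ of $\Aa$ accepts no word of this form, and by Lemma~\ref{lem:lasso} it accepts no word at all. Thus $\Aa$ accepts every $k$-family.

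\emph{From} (4). The statement $\Drop(k)$ is equivalent to the truth of the sentence
\[
\psi_k:\qquad\forall X_1\dots\forall X_k\ \bigvee_{i\le k}\exists x\ \forall y\,\Bigl[(y\le x\lor y\notin X_{i+1})\land\exists z\,(y\le z\land z\in X_i)\Bigr],
\]
where $z\in X_0$ and $y\notin X_{k+1}$ are replaced by the true atom $y\le y$. This sentence is computable from $k$ and has depth at most $5$. By (4), $\Drop(k)$ is therefore equivalent to a $\Sigma^0_1$ property of $k$, and we may use induction on $k$.

Clearly $\Drop(0)$ holds. Assume $\Drop(k)$ and consider a $(k+1)$-family. If $X_{k+1}$ is infinite, then $k+1$ is a drop. Otherwise, any drop of the $k$-family $X_0,\dots,X_k,\emptyset$ is a drop of the given family.
\end{proof}

Propositions~\ref{prop:ramsey}, \ref{prop:det}, \ref{prop:dec} and~\ref{prop:rev} together prove Theorem~\ref{thm:main}.

\section{Additive Ramsey implies Bounded-width K\"onig}\label{sec:konig}

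Alongside Theorem~\ref{thm:main}, it is shown in~\cite{kmps} that (1)--(4) imply Bounded-width K\"onig's Lemma. We have not needed this lemma, but it follows quickly from (2).

\begin{proposition}
Over $\rca$, Additive Ramsey's Theorem implies the following. Let $Q$ be finite, and let $G$ be a graph with vertices in $Q\times\Nn$ whose edges all lead from some level $Q\times\{i\}$ to the next level. If arbitrarily long finite paths start at $(q,0)$, then an infinite path starts there.
\end{proposition}

\begin{proof}
Let $C(i,j)$ be the set of pairs $(p,p')$ such that $G$ has a path from $(p,i)$ to $(p',j)$. This colouring is additive. Take a homogeneous set $\{h_0<h_1<\cdots\}$ with colour $e$, and a path from $(q,0)$ to level $h_{|Q|}$. The path visits $(p,h_l)$ and $(p,h_{l'})$ for some $p$ and some $l<l'\le|Q|$. Hence $(p,p)\in e$. Follow the path up to $(p,h_l)$, and continue with a path from $(p,h_t)$ to $(p,h_{t+1})$ for each $t\ge l$.
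\end{proof}

\section{Conclusions and further work}\label{sec:concl}

The Triangle Lemma accounts for all the infinitary combinatorics behind Theorem~\ref{thm:main}. Once the least recurring rank is known, a triangle of that rank is a finite witness for the colour of an infinite homogeneous set, and a finite automaton can look for such witnesses. The argument leaves two questions untouched.
\begin{itemize}
\item Does (5) imply $\Sigma^0_2\ind$ over $\rca$? This was asked in~\cite{kmps}.
\item Is there an equally short proof in $\rca+\Sigma^0_2\ind$ that yields deterministic automata of singly exponential size?
\end{itemize}

\begin{thebibliography}{KMPS19}

\bibitem[Boj20]{boj}
M.~Boja\'nczyk.
Languages recognised by finite semigroups, and their generalisations to objects such as trees and graphs, with an emphasis on definability in monadic second-order logic.
arXiv:2008.11635, 2020.

\bibitem[B\"uc62]{buchi}
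J.~R. B\"uchi.
On a decision method in restricted second order arithmetic.
In \emph{Logic, Methodology and Philosophy of Science}, pages 1--11. Stanford University Press, 1962.

\bibitem[Col11]{colcombet}
T.~Colcombet.
Green's relations and their use in automata theory.
In \emph{LATA 2011}, LNCS 6638, pages 1--21. Springer, 2011.

\bibitem[Das20]{das}
A.~Das.
On the logical complexity of cyclic arithmetic.
\emph{Logical Methods in Computer Science}, 16(1):1:1--1:39, 2020.

\bibitem[HP93]{hp}
P.~H\'ajek and P.~Pudl\'ak.
\emph{Metamathematics of First-Order Arithmetic}.
Springer, 1993.

\bibitem[KMPS19]{kmps}
L.~A. Ko{\l}odziejczyk, H.~Michalewski, C.~Pradic, and M.~Skrzypczak.
The logical strength of B\"uchi's decidability theorem.
\emph{Logical Methods in Computer Science}, 15(2):16:1--16:31, 2019.

\bibitem[McN66]{mcn}
R.~McNaughton.
Testing and generating infinite sequences by a finite automaton.
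\emph{Information and Control}, 9:521--530, 1966.

\bibitem[MS95]{ms}
D.~E. Muller and P.~E. Schupp.
Simulating alternating tree automata by nondeterministic automata: new results and new proofs of the theorems of Rabin, McNaughton and Safra.
\emph{Theoretical Computer Science}, 141:69--107, 1995.

\bibitem[PP04]{pp}
D.~Perrin and J.-\'E. Pin.
\emph{Infinite Words: Automata, Semigroups, Logic and Games}.
Elsevier, 2004.

\bibitem[PPS23]{pps}
A.~Pauly, C.~Pradic, and G.~Sold\`a.
On the Weihrauch degree of the additive Ramsey theorem.
arXiv:2301.02833, 2023.

\bibitem[She75]{shelah}
S.~Shelah.
The monadic theory of order.
\emph{Annals of Mathematics}, 102:379--419, 1975.

\bibitem[Sim09]{simpson}
S.~G. Simpson.
\emph{Subsystems of Second Order Arithmetic}.
Cambridge University Press, second edition, 2009.

\bibitem[Tho81]{thomas}
W.~Thomas.
A combinatorial approach to the theory of $\omega$-automata.
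\emph{Information and Control}, 48:261--283, 1981.

\bibitem[TV26]{tv}
Y.-K. Tsay and M.~Y. Vardi.
From Ramsey-based to congruence-based constructions for B\"uchi complementation.
arXiv:2609.06210, 2026.

\end{thebibliography}

\end{document}
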